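# A Characterization of Regular Feedback Implementability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Willems' behavioral approach, a controller is a set of additional differential equations imposed on some of the variables of a plant. The interconnection is a *regular feedback* if it can be arranged as a well-posed loop of proper systems. We determine which behaviors a given linear plant can be made to exhibit in this way. This solves a problem posed by Trentelman in *Unsolved Problems in Mathematical Systems and Control Theory*. The answer is stated in terms of the *fibres* of a behavior, which record the values that a derivative can take when all lower derivatives vanish.

The criterion makes no assumptions on the plant and refers to no representation. It amounts to finitely many rank tests, and its proof constructs the controller. We extend it to controllers with prescribed sensors, and we determine which plants can be stabilized by regular feedback.

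## 1. Introduction

A controller can be attached to a plant under three increasingly strict requirements.

1. **Arbitrary interconnection.** The controller may impose any linear differential equations on the variables to which it has access.
2. **Regular interconnection.** The equations of the controller must be independent of those of the plant.
3. **Regular feedback interconnection.** In addition, the state dimension of the controlled system must be the sum of those of plant and controller. This is the behavioral form of a classical feedback loop: both components have proper transfer matrices and the loop is well posed [Wil97].

Each requirement raises the question of which controlled behaviors are achievable. The answers for the first two have been known since 2002 [WT02, BT02]. Trentelman [Tre04] posed the third as an open problem, and *the aim of this article* is to solve it.

**Implementability.** A *plant* is a linear differential behavior $\mathcal P$ whose trajectories are pairs $(w,c)$. The variable $w$ is to be controlled, while a *controller* $\mathcal C$ constrains only $c$. The controller *implements* the behavior
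$$\mathcal K=\{w \mid (w,c)\in\mathcal P\text{ for some }c\in\mathcal C\}.$$
Write $\mathcal P_w,\mathcal P_c$ for the two projections of $\mathcal P$, and put
$$\mathcal N_w=\{w\mid (w,0)\in\mathcal P\},\qquad \mathcal N_c=\{c\mid (0,c)\in\mathcal P\}.$$
A behavior $\mathcal K$ is implementable if and only if $\mathcal N_w\subseteq\mathcal K\subseteq\mathcal P_w$ [WT02]. It is implementable by a regular interconnection if and only if, in addition, $\mathcal K$ and the controllable part of $\mathcal P_w$ sum to $\mathcal P_w$ [BT02].

Our running example is a simplified form of the door-closing mechanism in [Wil97].

**Example 1.1 (Damping a mass).** A unit mass with position $q$ obeys $\ddot q=F$. Let $w=q$ and $c=(q,F)$, and suppose we want the behavior $\ddot w+2\dot w+w=0$. The spring and damper $F=-q-2\dot q$ implement it by a regular interconnection. This controller differentiates its measurement, and we will see that no regular feedback has the same effect.

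If the velocity $v=\dot q$ is added to $c$, then the static law $F=-q-2v$ is a regular feedback which implements the desired behavior.

**Example 1.2 (Capacitor).** Let $c$ be the voltage across a unit capacitor and $w=\dot c$ the current through it. Every behavior $\mathcal K$ is regularly implementable. We will see that regular feedback cannot restrict $w$ at all.

These examples show two obstacles.

1. Unlike the two known criteria, the answer cannot depend only on $\mathcal N_w$, $\mathcal K$ and $\mathcal P_w$. These are the same for both plants of Example 1.1.
2. We cannot simply eliminate $w$ and solve the problem on the control variables, as one can for regular interconnections [Roc02]. In Example 1.2 the behavior $\mathcal P_c$ obeys no equations, so every controller forms a regular feedback with it. The obstruction is lost in the elimination.

We handle both by attaching to every behavior $\mathcal B$ a decreasing chain of finite-dimensional spaces, its **fibres**
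$$\mathbb D_d(\mathcal B)=\{z^{(d)}(0)\mid z\in\mathcal B,\ z(0)=\dots=z^{(d-1)}(0)=0\},\qquad \mathbb D_\infty(\mathcal B)=\bigcap_{d\ge0}\mathbb D_d(\mathcal B).\tag{1.1}$$
The information lost by eliminating $w$ turns out to be a single subspace, the projection $\mathbb J$ of $\mathbb D_\infty(\mathcal P)$ onto the $c$-coordinates.

### 1.1. Contribution

Let $\mathcal C_{\mathcal K}=\{c\mid (w,c)\in\mathcal P\text{ for some }w\in\mathcal K\}$ be the *canonical controller* of [vdS03, JWBT05]. Our main result (Theorem 4.2) is that $\mathcal K$ is implementable by regular feedback if and only if
$$\mathcal N_w\subseteq\mathcal K\subseteq\mathcal P_w\qquad\text{and}\qquad \mathbb D_d(\mathcal C_{\mathcal K})+\mathbb J=\mathbb D_d(\mathcal P_c)\quad\text{for all }d\ge0 .$$
No controllability or observability is assumed, and $\mathcal K$ need not be autonomous. To our knowledge, earlier criteria cover only *full interconnection*, where $w=c$ (see Section 6.1).

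We also parametrize the controllers up to a natural normalization (Proposition 4.5), and decide when prescribed variables can be kept as controller inputs (Theorem 4.6). Finally, we show that exactly one further condition separates stabilization by regular feedback from stabilization by regular interconnection (Theorem 5.2).

### 1.2. Outline

Section 2 recalls linear differential systems and reduced bases. In Section 3 we compute the fibres and express regular feedback through them. Section 4 contains the main theorem and its refinements, and Section 5 treats stabilization and pole placement. Section 6 discusses related work and computation. Two lemmas on polynomial matrices are proved in the Appendix.

## 2. Linear Differential Systems

We recall the facts that we need. Standard references are [PW98, Obe90].

*Notation:* Equations are row vectors and signal values are column vectors. For a subspace of either kind, $\perp$ denotes its annihilator among vectors of the other kind. A polynomial matrix $R(s)$ acts on signals as $R(\frac{d}{dt})$, and we write this as $Rz$.

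A *behavior* is a space $\mathcal B=\{z\in C^\infty(\mathbb R,\mathbb R^k)\mid Rz=0\}$, where $R$ is a real polynomial matrix. Its module of *laws* is
$$M(\mathcal B)=\{r\in\mathbb R[s]^{1\times k}\mid rz=0\text{ for all }z\in\mathcal B\}.$$

**Proposition 2.1** ([PW98, Obe90]).

1. The module $M(\mathcal B)$ is generated by the rows of $R$. Hence $\mathcal B\mapsto M(\mathcal B)$ is an inclusion-reversing bijection between behaviors and submodules, and $M(\mathcal B_1\cap\mathcal B_2)=M(\mathcal B_1)+M(\mathcal B_2)$.
2. Sums and coordinate projections of behaviors are behaviors.
3. A polynomial matrix of full row rank acts surjectively on smooth signals.

In particular, $\mathcal P_w,\mathcal P_c,\mathcal N_w,\mathcal N_c$ and $\mathcal C_{\mathcal K}$ are behaviors.

Choose $R$ so that its rows are a basis of $M(\mathcal B)$. The number of rows is the *output cardinality* $\mathsf p(\mathcal B)$. The largest degree of a maximal minor is the *McMillan degree* $\mathsf n(\mathcal B)$, which is the minimal state dimension. Both are $0$ if there are no nonzero laws. A set $I$ of $\mathsf p(\mathcal B)$ coordinates is a *proper output* if the submatrix $R_I$ of the corresponding columns is nonsingular and $R_I^{-1}R$ is a proper rational matrix.

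**Definition 2.2** ([Wil97]). The interconnection of $\mathcal B_1$ and $\mathcal B_2$ is *regular* if
$$\mathsf p(\mathcal B_1\cap\mathcal B_2)=\mathsf p(\mathcal B_1)+\mathsf p(\mathcal B_2).$$
It is a *regular feedback* if moreover
$$\mathsf n(\mathcal B_1\cap\mathcal B_2)=\mathsf n(\mathcal B_1)+\mathsf n(\mathcal B_2).$$
A controller $\mathcal C$ is called regular, or a regular feedback, if this holds for the interconnection of $\mathcal P$ with $\{(w,c)\mid c\in\mathcal C\}$.

Two submodules of a free module have additive ranks exactly when they intersect in $0$. Thus $\mathcal C$ is regular if and only if $M(\mathcal P_c)\cap M(\mathcal C)=0$.

### 2.1. Reduced bases

For a polynomial row $r\neq0$ of degree $d$, let $\operatorname{lc}(r)$ be its coefficient of $s^d$. For a submodule $M$ and $d\ge 0$, define the vector space
$$L_d(M)=\{\text{coefficient of }s^d\text{ in }r\mid r\in M,\ \deg r\le d\}.$$
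Multiplication by $s$ shows that $L_d\subseteq L_{d+1}$. We write $L_\infty$ for the union, and $L_d(\mathcal B)$ for $L_d(M(\mathcal B))$.

A family of nonzero rows is *reduced* if their leading coefficients are linearly independent. The following lemma is classical [For75, Wil86]. We include a proof in Appendix 7.1.

**Lemma 2.3.** Let $r_1,\dots,r_p\in M$ be a reduced family.

1. If the polynomials $f_i$ are not all zero, then $\sum f_ir_i$ is nonzero and has degree $\max_i(\deg f_i+\deg r_i)$.
2. The family generates $M$ if and only if $L_d(M)=\operatorname{span}\{\operatorname{lc}(r_i)\mid \deg r_i\le d\}$ for all $d$.

Every submodule has a reduced basis.

The degrees of a reduced basis of $M(\mathcal B)$ are the *lags* of $\mathcal B$. By the lemma, they are determined by the numbers $\dim L_d(\mathcal B)$.

Any matrix $R$ with nonzero rows of degrees $d_i$ can be written as
$$R=\operatorname{diag}(s^{d_i})\,\bigl(\Lambda+O(1/s)\bigr),\tag{2.1}$$
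where the *leading matrix* $\Lambda$ consists of the leading coefficients of the rows. Each maximal minor of $R$ therefore has degree at most $\sum d_i$, and its coefficient in that degree is the corresponding minor of $\Lambda$. In particular, $\mathsf n(\mathcal B)$ is the sum of the lags.

If $R$ is reduced, then $I$ is a proper output exactly when $\Lambda_I$ is invertible. Indeed, if $\Lambda_I$ is invertible then $R_I^{-1}R=\Lambda_I^{-1}\Lambda+O(1/s)$. Conversely, if $T=R_I^{-1}R$ is proper then $\Lambda=\Lambda_IT(\infty)$, so $\Lambda_I$ has full rank.

## 3. Fibres

### 3.1. Fibres and leading coefficients

The fibres (1.1) are defined through trajectories. They are dual to the spaces of leading coefficients.

**Proposition 3.1.** For every behavior and all $0\le d\le\infty$, we have $\mathbb D_d(\mathcal B)^\perp=L_d(\mathcal B)$.

*Proof.* Let $d$ be finite, and consider the space of jets
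$$X=\{(z(0),\dots,z^{(d)}(0))\mid z\in\mathcal B\}.$$
A functional $(\rho_0,\dots,\rho_d)$ vanishes on $X$ if and only if $r=\sum\rho_js^j$ satisfies $(rz)(0)=0$ for all $z\in\mathcal B$. By time invariance, this means $r\in M(\mathcal B)$.

Now $\mathbb D_d$ is the preimage of $X$ under the inclusion of the last block. Its annihilator is therefore the projection of $X^\perp$ to the last block, which is $L_d$. Both chains are eventually constant, so the case $d=\infty$ follows. ∎

If $\mathcal B$ has input $u$, proper output $y$ and transfer matrix $G$, then (2.1) gives
$$\mathbb D_\infty(\mathcal B)=\{(y,u)\mid y=G(\infty)u\}.$$
So $\mathbb D_\infty$ consists of the directions in which the variables can change instantaneously.

### 3.2. Complementarity

Regular feedback depends only on this limiting fibre. The next statement is a reformulation of the familiar test on leading matrices (cf. [Wil97]).

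**Proposition 3.2.** The interconnection of two behaviors $\mathcal B_1,\mathcal B_2$ with values in $\mathbb R^k$ is a regular feedback if and only if
$$\mathbb D_\infty(\mathcal B_1)+\mathbb D_\infty(\mathcal B_2)=\mathbb R^k .$$

*Proof.* Stack reduced bases of $M(\mathcal B_1)$ and $M(\mathcal B_2)$ into a matrix $R$. Its rows generate $M(\mathcal B_1\cap\mathcal B_2)$. By Proposition 3.1, the displayed condition says that $R$ is reduced. If it is, then $\mathsf p$ and $\mathsf n$ are additive.

Conversely, if $\mathsf p$ is additive, then the rows of $R$ are a basis. If $\mathsf n$ is also additive, then some maximal minor has degree equal to the sum of the row degrees. By (2.1), the leading matrix of $R$ has full row rank. ∎

From now on we fix a plant $\mathcal P$ whose control variable takes values in $\mathbb R^m$. Recall that $\mathbb J\subseteq\mathbb R^m$ is the projection of $\mathbb D_\infty(\mathcal P)$, and put $U=\mathbb J^\perp$.

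**Corollary 3.3.** A controller $\mathcal C$ is a regular feedback if and only if $L_\infty(\mathcal C)\cap U=0$. Moreover,
$$L_\infty(\mathcal P_c)\subseteq U.\tag{3.1}$$

*Proof.* The limiting fibre of $\{(w,c)\mid c\in\mathcal C\}$ consists of all vectors whose $c$-part lies in $\mathbb D_\infty(\mathcal C)$. So the condition of Proposition 3.2 reads $\mathbb D_\infty(\mathcal C)+\mathbb J=\mathbb R^m$. Taking annihilators gives the first claim.

By (1.1), the projection of $\mathbb D_d(\mathcal P)$ lies in $\mathbb D_d(\mathcal P_c)$ for every $d$. Hence $\mathbb J\subseteq\mathbb D_\infty(\mathcal P_c)$, which is (3.1). ∎

The inclusion (3.1) can be strict, because taking fibres does not commute with eliminating variables. This is what happens in Example 1.2.

## 4. Implementation by Regular Feedback

### 4.1. The canonical controller

We first describe all controllers which implement $\mathcal K$, regular or not. The following is a version of the results in [vdS03, JWBT05].

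**Lemma 4.1.** A controller $\mathcal C$ implements $\mathcal K$ if and only if
$$\mathcal N_w\subseteq\mathcal K\subseteq\mathcal P_w\qquad\text{and}\qquad(\mathcal C+\mathcal N_c)\cap\mathcal P_c=\mathcal C_{\mathcal K}.$$

*Proof.* For a space $X$ of $c$-signals, let $X^\to$ be the space of $w$-signals related by $\mathcal P$ to some element of $X$. Define $Y^\leftarrow$ symmetrically for a space $Y$ of $w$-signals. Thus $\mathcal C$ implements $\mathcal C^\to$, and $\mathcal C_{\mathcal K}=\mathcal K^\leftarrow$. Linearity of $\mathcal P$ gives
$$(X^\to)^\leftarrow=(X\cap\mathcal P_c)+\mathcal N_c,\qquad (Y^\leftarrow)^\to=(Y\cap\mathcal P_w)+\mathcal N_w,\qquad \bigl((X\cap\mathcal P_c)+\mathcal N_c\bigr)^\to=X^\to .$$
Also $(X\cap\mathcal P_c)+\mathcal N_c=(X+\mathcal N_c)\cap\mathcal P_c$, because $\mathcal N_c\subseteq\mathcal P_c$.

If $\mathcal K=\mathcal C^\to$, then the inclusions are clear, and the equation is the first identity. Conversely, the two conditions and the other two identities give $\mathcal K=(\mathcal K^\leftarrow)^\to=\mathcal C^\to$. ∎

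Call a controller *saturated* if it contains $\mathcal N_c$. Replacing $\mathcal C$ by its saturation $\mathcal C+\mathcal N_c$ does not change the implemented behavior, and it can only shrink $M(\mathcal C)$ and $L_\infty(\mathcal C)$. So saturation preserves regularity and, by Corollary 3.3, regular feedback.

Suppose that $\mathcal N_w\subseteq\mathcal K\subseteq\mathcal P_w$. Since $\mathcal N_c\subseteq\mathcal C_{\mathcal K}$, Lemma 4.1 shows that $\mathcal C$ is saturated and implements $\mathcal K$ if and only if $\mathcal C\cap\mathcal P_c=\mathcal C_{\mathcal K}$, that is,
$$M(\mathcal P_c)+M(\mathcal C)=M(\mathcal C_{\mathcal K}).\tag{4.1}$$

### 4.2. The criterion

**Theorem 4.2.** A behavior $\mathcal K$ is implementable by regular feedback if and only if $\mathcal N_w\subseteq\mathcal K\subseteq\mathcal P_w$ and
$$\mathbb D_d(\mathcal C_{\mathcal K})+\mathbb J=\mathbb D_d(\mathcal P_c)\qquad\text{for all }d\ge0.\tag{4.2}$$
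It suffices to check (4.2) for $d\le\ell$, where $\ell\geq 0$ is any upper bound for the lags of $\mathcal C_{\mathcal K}$.

*Proof.* Abbreviate $A_d=L_d(\mathcal P_c)$ and $Q_d=L_d(\mathcal C_{\mathcal K})$. From $\mathcal C_{\mathcal K}\subseteq\mathcal P_c$ and (3.1), we always have $A_d\subseteq Q_d\cap U$. By Proposition 3.1, condition (4.2) is equivalent to
$$Q_d\cap U=A_d\qquad\text{for all }d\ge 0.\tag{4.3}$$

*Necessity.* Let $\mathcal C$ be a regular feedback implementing $\mathcal K$. The inclusions hold by Lemma 4.1, and we may assume that $\mathcal C$ is saturated.

We have $L_\infty(\mathcal C)\cap U=0$ and $L_\infty(\mathcal P_c)\subseteq U$. So the union of reduced bases of $M(\mathcal P_c)$ and $M(\mathcal C)$ is again reduced. By (4.1) it generates $M(\mathcal C_{\mathcal K})$, and Lemma 2.3 gives
$$Q_d=A_d\oplus L_d(\mathcal C).\tag{4.4}$$
Suppose that $a+e\in U$ with $a\in A_d$ and $e\in L_d(\mathcal C)$. Then $e\in U$, so $e=0$. This proves (4.3).

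*Sufficiency.* We construct subspaces $0=E_{-1}\subseteq E_0\subseteq E_1\subseteq\cdots$ such that
$$Q_d=A_d\oplus E_d\qquad\text{and}\qquad E_d\cap U=0 .$$
Suppose that $E_{d-1}$ has been chosen. It lies in $Q_d$, and it meets $A_d$ trivially because $A_d\subseteq U$. So it extends to a complement $E_d$ of $A_d$ in $Q_d$. For any such complement, (4.3) gives $E_d\cap U=E_d\cap A_d=0$.

The chain stabilizes at a space $E_\infty$. Choose a basis $e_1,\dots,e_r$ of $E_\infty$ and integers $\kappa_i\ge0$ such that each $E_d$ is spanned by the $e_i$ with $\kappa_i\le d$. Since $e_i\in Q_{\kappa_i}$, there is a law $b_i\in M(\mathcal C_{\mathcal K})$ of degree $\kappa_i$ with $\operatorname{lc}(b_i)=e_i$. Define
$$\mathcal C=\{c\mid b_1c=\dots=b_rc=0\}.$$

The $b_i$ together with a reduced basis of $M(\mathcal P_c)$ form a reduced family in $M(\mathcal C_{\mathcal K})$. The leading coefficients of its members of degree at most $d$ span $A_d\oplus E_d=Q_d$. By Lemma 2.3 the family generates $M(\mathcal C_{\mathcal K})$. Thus (4.1) holds and $\mathcal C$ implements $\mathcal K$. Finally, $L_\infty(\mathcal C)=E_\infty$ meets $U$ trivially, so $\mathcal C$ is a regular feedback.

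*Finiteness.* Suppose that (4.3) holds at $\ell$, and let $d\ge\ell$. Then $Q_d=Q_\ell$, so $Q_d\cap U=A_\ell\subseteq A_d$. The reverse inclusion always holds. ∎

For full interconnection we may identify $\mathcal P$ with $\mathcal P_c$, and the theorem reads as follows. A subbehavior $\mathcal K\subseteq\mathcal P$ is achievable by regular feedback if and only if $\mathbb D_d(\mathcal K)+\mathbb D_\infty(\mathcal P)=\mathbb D_d(\mathcal P)$ for all $d$.

### 4.3. Example: the mass and the capacitor

**Example 4.3.** Consider the mass with $c=(q,F)$. The laws $w-q$ and $\ddot q-F$ form a reduced basis, so $\mathbb J$ is the $F$-axis. The fibre $\mathbb D_d(\mathcal P_c)$ is $\mathbb R^2$ for $d=0,1$, and it is the $F$-axis for $d\ge2$. Hence (4.2) asks for two trajectories in $\mathcal K$:

- one with $w(0)\ne0$, for $d=0$;
- one with $w(0)=\ddot w(0)=0$ and $\dot w(0)\ne0$, for $d=1$.

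Let $\mathcal K=\ker\chi$ for a monic polynomial $\chi$. Such trajectories exist exactly when $\deg\chi\ge3$ or $\chi=s^2+a$ for some $a\in\mathbb R$. So regular feedback achieves no damped second-order behavior. It does achieve $\chi=(s+1)^3$, through the controller $\dot F+3F+3\dot q+q=0$.

**Example 4.4.** The module of laws of the capacitor is generated by $w-\dot c$, whose leading coefficient involves only $c$. Thus $\mathbb J=0$, whereas $\mathbb D_d(\mathcal P_c)=\mathbb R$ for all $d$. Condition (4.2) forces $\mathcal C_{\mathcal K}$ to have no nonzero laws. The only behavior achievable by regular feedback is therefore $\mathcal P_w$ itself.

### 4.4. The set of controllers

Suppose that $\mathcal K$ satisfies the conditions of Theorem 4.2. Let $b_i$ be the rows constructed in its proof, of degrees $\kappa_i$. Let $a_j$ be a reduced basis of $M(\mathcal P_c)$, of degrees $\lambda_j$. We use the convention $\deg0=-\infty$.

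**Proposition 4.5.** The saturated regular feedbacks which implement $\mathcal K$ are exactly the controllers defined by the laws
$$b_i+\sum_j\varphi_{ij}a_j\quad(i=1,\dots,r),\qquad\text{where }\varphi_{ij}\in\mathbb R[s],\quad\deg\varphi_{ij}\le\kappa_i-\lambda_j .$$
Different $\varphi$ give different controllers. All of them have lags $\kappa_1,\dots,\kappa_r$ and McMillan degree $\mathsf n(\mathcal C_{\mathcal K})-\mathsf n(\mathcal P_c)$.

*Proof.* Such laws satisfy (4.1). Their leading coefficients are congruent to the $e_i$ modulo $L_\infty(\mathcal P_c)\subseteq U$, so they are independent modulo $U$. By Corollary 3.3 they define a regular feedback.

Conversely, let $\mathcal C$ be a saturated regular feedback implementing $\mathcal K$. As in the proof of necessity, the $a_j$ and a reduced basis of $M(\mathcal C)$ together form a reduced basis of $M(\mathcal C_{\mathcal K})$. Expanding $b_i$ in this basis gives
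$$b_i=b_i'-\sum_j\varphi_{ij}a_j$$
with uniquely determined $b_i'\in M(\mathcal C)$ and $\varphi_{ij}$. Lemma 2.3(1) gives $\deg\varphi_{ij}+\lambda_j\le\kappa_i$. The $b_i'$ generate $M(\mathcal C)$, because the $b_i$ generate $M(\mathcal C_{\mathcal K})/M(\mathcal P_c)\cong M(\mathcal C)$. The last claim follows from (4.4). ∎

If $c$ is observable from $w$, that is, if $\mathcal N_c=0$, then every controller is saturated and the proposition lists all solutions.

### 4.5. Prescribed sensors

Often the control variable comes with a splitting $c=(y,u)$, where $y$ consists of measurements which the controller must treat as inputs. We then want $\mathcal C$ to have a proper output among the coordinates of $u$. By Section 2.1, this means that the $u$-columns of its leading matrix have full row rank. Equivalently,
$$\mathbb D_\infty(\mathcal C)+V=\mathbb R^m\qquad\text{for }V=\{(y,u)\mid y=0\}.$$
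We can impose any finite number of requirements of this form.

**Theorem 4.6.** Let $V_1,\dots,V_t\subseteq\mathbb R^m$ be subspaces. The following are equivalent.

1. $\mathcal K$ is implemented by a regular feedback $\mathcal C$ with $\mathbb D_\infty(\mathcal C)+V_j=\mathbb R^m$ for all $j$.
2. $\mathcal K$ satisfies the conditions of Theorem 4.2, and
$$\dim\bigl(\mathbb D_d(\mathcal C_{\mathcal K})+V_j\bigr)\ge\dim\mathbb D_d(\mathcal P_c)\qquad\text{for all }d\text{ and }j.$$

*Proof.* Put $Z_{d,j}=Q_d\cap V_j^\perp$. The requirement in (1) says that $L_\infty(\mathcal C)\cap V_j^\perp=0$. The inequality in (2) says that $\dim Z_{d,j}\le\dim A_d$.

Assume (1). Saturation preserves the requirement, so we may assume (4.4). The subspaces $L_d(\mathcal C)$ and $Z_{d,j}$ of $Q_d$ meet trivially. Hence $\dim Z_{d,j}\le\dim Q_d-\dim L_d(\mathcal C)=\dim A_d$.

Assume (2). We repeat the construction of the $E_d$, and maintain in addition that $E_d\cap V_j^\perp=0$ for all $j$. At step $d$, start from $E=E_{d-1}$. As long as $\dim E<\dim Q_d-\dim A_d$, the spaces $E+A_d$ and $E+Z_{d,j}$ are proper subspaces of $Q_d$. Finitely many proper subspaces do not cover a real vector space, so we can adjoin to $E$ a vector of $Q_d$ outside all of them. The enlarged space still meets $A_d$ and every $Z_{d,j}$ trivially.

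This process ends with a complement $E_d$ as required. The resulting controller has $L_\infty(\mathcal C)=E_\infty$, which meets every $V_j^\perp$ trivially. ∎

## 5. Stabilization

In Example 4.3, the obstruction disappeared once we allowed one more pole. We now show that this is a general phenomenon. If additional poles are allowed, only the limiting case of (4.2) remains.

### 5.1. Adding poles

For a nonzero polynomial $f$, put
$$\mathcal K_f=\{w\in\mathcal P_w\mid fw\in\mathcal K\}.$$

**Proposition 5.1.** Let $\mathcal K$ be regularly implementable, and suppose that $\mathbb D_\infty(\mathcal C_{\mathcal K})+\mathbb J=\mathbb D_\infty(\mathcal P_c)$. Then $\mathcal K_f$ is implementable by regular feedback for every $f$ of sufficiently large degree.

*Proof.* Saturating a regular controller gives a decomposition $M(\mathcal C_{\mathcal K})=M(\mathcal P_c)\oplus B$. Lemma 7.1 in the Appendix provides a basis $\eta_1,\dots,\eta_r$ of $B$ and a number $d_0$ with the following property. For all polynomials $f_1,\dots,f_r$ of degree at least $d_0$, there are $\alpha_i\in M(\mathcal P_c)$ such that the leading coefficients of the rows $f_i\eta_i-\alpha_i$ are independent modulo $L_\infty(\mathcal P_c)$.

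Let $\mathcal C$ be the controller defined by these rows. They are reduced and lie in $M(\mathcal C_{\mathcal K})$. The hypothesis says that $L_\infty(\mathcal C_{\mathcal K})\cap U=L_\infty(\mathcal P_c)$. Therefore
$$L_\infty(\mathcal C)\cap U\subseteq L_\infty(\mathcal C)\cap L_\infty(\mathcal P_c)=0,$$
and $\mathcal C$ is a regular feedback. Moreover,
$$\mathcal C\cap\mathcal P_c=\{c\in\mathcal P_c\mid f_i\eta_ic=0\text{ for all }i\}.\tag{5.1}$$

Take all $f_i=f$. Then (5.1) is the set of $c\in\mathcal P_c$ with $fc\in\mathcal C_{\mathcal K}$. For $(w,c)\in\mathcal P$, we have $fc\in\mathcal C_{\mathcal K}$ if and only if $fw\in\mathcal K$, because $\mathcal N_w\subseteq\mathcal K$. So $\mathcal C$ implements $\mathcal K_f$. ∎

### 5.2. Stabilization and pole placement

A behavior is *stable* if all its trajectories tend to $0$ as $t\to\infty$. Equivalently, it is annihilated by a Hurwitz polynomial [PW98]. Belur and Trentelman [BT02] proved that some stable behavior is regularly implementable if and only if $\mathcal N_w$ is stable and $\mathcal P_w$ is stabilizable. Here *stabilizable* means that the past of every trajectory has a continuation in the behavior which tends to $0$.

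**Theorem 5.2.** Some stable behavior is implementable by regular feedback if and only if $\mathcal N_w$ is stable, $\mathcal P_w$ is stabilizable, and
$$\mathbb D_\infty(\mathcal N_c)+\mathbb J=\mathbb D_\infty(\mathcal P_c).\tag{5.2}$$

*Proof.* Suppose that $\mathcal K$ is annihilated by a polynomial $g\ne0$. Then $g\,\mathcal C_{\mathcal K}\subseteq\mathcal N_c\subseteq\mathcal C_{\mathcal K}$, and hence
$$gM(\mathcal N_c)\subseteq M(\mathcal C_{\mathcal K})\subseteq M(\mathcal N_c).$$
Multiplication by $g$ only rescales leading coefficients. It follows that $\mathbb D_\infty(\mathcal C_{\mathcal K})=\mathbb D_\infty(\mathcal N_c)$.

If a stable $\mathcal K$ is implementable by regular feedback, then (4.2) for large $d$ gives (5.2). The other two conditions follow from [BT02].

Conversely, [BT02] provides a regularly implementable $\mathcal K$ which is annihilated by a Hurwitz polynomial $g$. By (5.2), Proposition 5.1 applies to $\mathcal K$. For $f=(s+1)^d$ with $d$ large, the behavior $\mathcal K_f$ is implementable by regular feedback. It is annihilated by $gf$, so it is stable. ∎

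**Corollary 5.3.** Suppose that $\mathcal N_w=0$ and that $\mathcal P_w\neq0$ is controllable. If (5.2) fails, then no finite-dimensional behavior is implementable by regular feedback. If (5.2) holds, then every monic real polynomial of sufficiently large degree is the characteristic polynomial of $\frac d{dt}$ on such a behavior.

*Proof.* A finite-dimensional behavior is annihilated by a nonzero polynomial, so the first claim follows from the preceding proof.

For the second, the zero behavior is regularly implementable by the criterion of [BT02] quoted in Section 1. Its canonical controller is $\mathcal N_c$. Apply the construction of Proposition 5.1 to it.

By Proposition 2.1(3), the map $c\mapsto(\eta_1c,\dots,\eta_rc)$ sends $\mathcal P_c$ onto $C^\infty(\mathbb R,\mathbb R^r)$, and its kernel is $\mathcal N_c$. Since $\mathcal N_w=0$, the plant also identifies $\mathcal P_c/\mathcal N_c$ with $\mathcal P_w$. In particular $r\ge1$. Both identifications commute with $\frac d{dt}$. By (5.1), the implemented behavior is isomorphic to $\bigoplus_i\ker f_i$, which has characteristic polynomial $f_1\cdots f_r$ when the $f_i$ are monic.

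Finally, every monic real polynomial of degree at least $r(d_0+1)$ is a product of $r$ monic real factors of degree at least $d_0$. To see this, group its linear and quadratic factors. ∎

## 6. Related Work and Wider Context

Section 6.1 compares our results with earlier work on implementability. Section 6.2 gives the background of the fibres, and Section 6.3 explains how to carry out the test.

### 6.1. Control as interconnection

Regular and regular feedback interconnections are due to Willems [Wil97]. He showed that every subsystem of a controllable system can be implemented by a *singular* feedback, in which improper transfer matrices are allowed. Regular feedback under full interconnection was studied by Lomadze [Lom06] and by Vinjamoor and Belur [VB10]. We claim no priority for that special case. Examples 1.1 and 1.2 show that the general problem is not obtained by applying a full-interconnection criterion to $(\mathcal P_w,\mathcal K)$ or to $(\mathcal P_c,\mathcal C_{\mathcal K})$.

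The idea of transferring the specification to the control variables comes from work on the canonical controller [vdS03, JWBT05] and from Rocha's work on multidimensional systems [Roc02]. For regular interconnections, controllers were parametrized in [PTZ07], and prescribed input/output partitions were treated in [JPS08, FT09]. Proposition 4.5 and Theorem 4.6 are counterparts of these results for regular feedback, and Section 5 is the counterpart of [BT02].

### 6.2. Fibres and symbols

The spaces $L_d$ underlie the theory of minimal bases [For75] and of shortest-lag representations [Wil86]. Their annihilators are the *symbols* of the formal theory of differential equations [Sei10].

We borrow the words *fibre* and *complementarity* from Willems' static theory of open stochastic systems [Wil13]. There, two linear systems can be interconnected when their fibres together span the signal space. Proposition 3.2 says that regular feedback is the same condition, applied to the limiting fibres.

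### 6.3. Computation

Let the plant be given by $R_ww+R_cc=0$. The inclusion $\mathcal N_w\subseteq\mathcal K$ holds exactly when $\mathcal K=\ker(FR_w)$ for some polynomial matrix $F$. In that case
$$\mathcal C_{\mathcal K}=\mathcal P_c\cap\ker(FR_c).$$
Once the inclusions of Theorem 4.2 have been checked, it remains to eliminate $w$ and to compute reduced bases for $\mathcal P$, $\mathcal P_c$ and $\mathcal C_{\mathcal K}$. The space $U$ consists of the rows $\eta$ with $(0,\eta)\in L_\infty(\mathcal P)$. Condition (4.3) and the choice of the spaces $E_d$ are then linear algebra on the three constant leading matrices.

## 7. Appendix

### 7.1. Reduced bases

*Proof of Lemma 2.3.* Let $d=\max_i(\deg f_i+\deg r_i)$. The coefficient of $s^d$ in $\sum f_ir_i$ is a nontrivial combination of those $\operatorname{lc}(r_i)$ for which the maximum is attained. It is nonzero, which proves (1). These $r_i$ have degree at most $d$. So if the family generates $M$, then $L_d(M)$ is contained in the span displayed in (2). The reverse inclusion always holds.

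Conversely, assume the equalities in (2), and let $r\in M$ have degree $d$. Then
$$\operatorname{lc}(r)=\sum_{\deg r_i\le d}\gamma_i\operatorname{lc}(r_i)$$
for some real numbers $\gamma_i$. The row $r-\sum\gamma_is^{d-\deg r_i}r_i$ lies in $M$ and has smaller degree. By induction, the family generates $M$.

For existence, choose a basis of $L_\infty(M)$ adapted to the chain $L_0\subseteq L_1\subseteq\cdots$. Lift each basis vector that first appears in $L_d$ to an element of $M$ of degree $d$. The resulting family is reduced. It generates $M$ by (2), and it is independent by (1). ∎

### 7.2. Division

The following lemma adapts the division argument of classical polynomial pole placement.

**Lemma 7.1.** Let $A,B\subseteq\mathbb R[s]^{1\times m}$ be submodules with $A\cap B=0$. There are a basis $\eta_1,\dots,\eta_r$ of $B$ and an integer $d_0\ge0$ with the following property. For all polynomials $f_1,\dots,f_r$ of degree at least $d_0$, there are $\alpha_i\in A$ such that the rows $f_i\eta_i-\alpha_i$ are nonzero and their leading coefficients are linearly independent modulo $L_\infty(A)$.

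*Proof.* If $B=0$ there is nothing to prove. If $A=0$, take a reduced basis of $B$.

Otherwise, let the rows of $R$ be a reduced basis of $A$, and let $\ell$ be their largest degree. Order the coordinates so that $R=(P,\,-Q)$, where the first block is a proper output. Then $G=P^{-1}Q$ is proper, and every nonzero element of $L_\infty(A)$ has a nonzero first block.

For a row $\eta=(\eta',\eta'')$, split in the same way, define the rational row
$$T(\eta)=\eta'G+\eta''.$$
The map $T$ is $\mathbb R[s]$-linear and vanishes on $A$. If $T(\eta)=0$, then $\eta=\eta'P^{-1}R$, so $\det(P)\,\eta\in A$. Since $A\cap B=0$, it follows that $T$ is injective on $B$.

Thus $\det(P)\,T(B)$ is a module of polynomial rows isomorphic to $B$. Choose the basis $\eta_i$ of $B$ so that the rows $\det(P)\,T(\eta_i)$ are reduced. Then
$$T(\eta_i)=s^{\delta_i}\bigl(t_i+O(1/s)\bigr)$$
with integers $\delta_i$ and linearly independent constant rows $t_i$. Put $d_0=\max(0,\ \ell-\min_i\delta_i)$.

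Given $f_i$ of degree at least $d_0$, write
$$f_i\eta_i'P^{-1}=\varphi_i+\psi_i$$
with $\varphi_i$ polynomial and $\psi_i$ strictly proper. Set $\alpha_i=\varphi_iR$. The first block of $f_i\eta_i-\alpha_i$ is $\rho_i=\psi_iP$, which is $O(s^{\ell-1})$. Applying $T$ shows that the second block is
$$f_iT(\eta_i)-\rho_iG .$$
Here the first term has degree $\deg f_i+\delta_i\ge\ell$, while the second is $O(s^{\ell-1})$. So the leading coefficient of $f_i\eta_i-\alpha_i$ is a nonzero multiple of $(0,t_i)$. These vectors are independent and have zero first block, so they are independent modulo $L_\infty(A)$. ∎
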